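\documentclass[twocolumn,prl,nobalancelastpage,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}
\usepackage{enumitem}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Free Streaming Beyond the Standard Model: An Exact Solution for
Dark Matter and Neutrinos with Any Velocity Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model (SM) accounts for neither dark matter nor neutrino
masses. Weakly Interacting Massive Particles (WIMPs), sterile neutrinos
and massive active neutrinos all leave a gravitational signature, because
their primordial motion suppresses the growth of structure. For
non-relativistic particles this signature obeys Gilbert's integral
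equation, which is normally solved numerically. This paper solves it
exactly, with full self-gravity, for every isotropic velocity distribution
in a flat universe of radiation, matter and vacuum energy. The solution is
a power series with algebraic coefficients that converges at all times.
Without vacuum energy the coefficients obey a three-term recurrence. The
solution yields an explicit transfer function and optimal bounds on the
suppression of growth that hold for every production mechanism. It is also
shown that, within the same theory, the power spectrum on any interval of
wavenumbers determines a speed distribution with exponential tails uniquely.
\end{abstract}
\maketitle

\section{1. INTRODUCTION}

The Standard Model (SM) describes the known particles, but it contains no
dark matter (DM) and leaves neutrinos massless. The review [1] surveys
these problems, together with the lightness of the Higgs boson, and
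presents WIMPs and right-handed neutrinos as leading remedies. Its
discussion is qualitative, and it notes that such particles may interact
with us through little more than gravity. This raises a quantitative
question: what exactly does gravity reveal about them?

In linear theory the answer is contained in an integral equation derived
by Gilbert in 1966 [2]. For cold matter it reduces to the equation solved
by M\'esz\'aros [3]. For general velocities, Boyanovsky, de Vega and
Sanchez expressed the matter-era solution as a Fredholm series of nested
integrals [4]. Closed forms through matter-radiation equality were later
found in the fluid approximation [5,6]. The recent treatments of warm and
multi-species DM by Amin and collaborators solve the kinetic equation
numerically or perturbatively [7,8]. Upadhye and Wong give an exact
solution for neutrinos treated as test particles in an Einstein-de Sitter
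universe, and fitting functions beyond that case [9]. The closest
precedent in method is the series solution of Rebhan and Schwarz for
massless particles in the radiation era [10].

The inverse problem is less developed. Dienes et al.\ proposed a heuristic
formula for recovering the momentum distribution from the power spectrum
[11]. They recently improved on it with a neural network, while describing
the map between the two as not one-to-one [12].

This paper establishes the following results:
\begin{enumerate}[itemsep=0pt, parsep=0pt]
\item The exact solution of Gilbert's equation for any isotropic velocity
distribution (Theorem 1)
\item The transfer function, and an optimal bound on its damping length
(Theorem 2 and its corollary)
\item Optimal bounds on the growth factor, valid at all wavenumbers and
times (Theorem 3)
\item Uniqueness of the speed distribution behind a given spectrum
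(Theorem 4)
\end{enumerate}

The setting is that of Ref.~[7], extended to include vacuum energy.
Perturbations are linear and inside the horizon. All matter is
collisionless and non-relativistic, with baryons counted as cold.
Radiation and vacuum energy are smooth. The word ``exact'' always refers to
this setting.

\section{2. DARK MATTER}

Let $y=a/a_{\rm eq}$ be the scale factor in units of its value at
equality, and write the Hubble rate as
\[
H=H_m\,y^{-2}\sqrt{1+y+\lambda y^4},\qquad \lambda\ge0 .
\]
Here $H_m$ is a constant and $\lambda$ measures the vacuum energy. Define
superconformal time by $ds=H_m\,dt/y^2$. A free particle then has constant
comoving velocity $\bm v=d\bm x/ds$. If $V_{\rm eq}$ is its peculiar speed
scaled to equality, then $v=V_{\rm eq}/(a_{\rm eq}H_m)$, which is a length.

Let $\mu$ be the mass-weighted probability distribution of $v$ over all
species, and let $\av{\cdot}$ denote its average. A cold component is an
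atom of $\mu$ at $v=0$. The Vlasov and Poisson equations are
\[
\partial_sf+\bm v\cdot\nabla f-\nabla\psi\cdot\partial_{\bm v}f=0,
\qquad \nabla^2\psi=U\delta ,
\]
where $U=3y/2$ and $\delta$ is the total matter density contrast.
Linearize at wavenumber $k$, integrate along straight trajectories, and
integrate over $\bm v$ by parts. The result is Gilbert's equation,
\begin{equation}
\begin{gathered}
\delta=I+\cT\delta,\\
(\cT u)(s)=\int_{-\infty}^{s}G(s-s')\,U(s')\,u(s')\,ds' ,
\end{gathered}
\label{gilbert}
\end{equation}
with
\[
G(t)=tF(kt),\qquad F(x)=\av{\frac{\sin vx}{vx}} .
\]
The source $I$ is the contrast that free streaming alone would produce.
An initial value problem at time $s_i$ has $I=0$ for $s<s_i$. The
distribution will enter the solution only through
\begin{equation}
K(p)=\int_0^\infty G(t)e^{-pt}dt=\av{\frac1{p^2+k^2v^2}},
\label{K}
\end{equation}
for $\mathrm{Re}\,p>0$. The label $c$ will denote cold matter, for which
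$G(t)=t$.

Two preliminary facts are needed. The first concerns the background. Put
$z=e^s$. The equation $dy/ds=y\sqrt{1+y+\lambda y^4}$ shows that $y$ is
analytic at $z=0$, and we fix the origin of $s$ by $y=4z+O(z^2)$.
Differentiating once more gives
\[
\Big(z\frac{d}{dz}\Big)^2y-y=\tfrac32y^2+3\lambda y^5 .
\]
By induction, all Taylor coefficients of $y$ are non-negative, so
\begin{equation}
U=\sum_{n\ge1}U_nz^n,\qquad U_n\ge0 .
\label{U}
\end{equation}
By Pringsheim's theorem, such a series is singular at the positive end of
its disc of convergence. Since $y$ is analytic at every $z>0$ where it is
finite, Eq.~(\ref{U}) converges throughout cosmic history. For $\lambda=0$
one has $y=4z/(1-z)^2$, so that $U_n=6n$ and $s<0$.

The second fact is a comparison principle. Fix a final time $s_*$, and
suppose that $|I|\le Cw$ for $s\le s_*$, where $w=(1+s_*-s)^m$ and
$m\ge1$. Let $Q(s)=\int_{-\infty}^sw^2U\,ds'$, which is finite. Since
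$|G(s-s')|\le s-s'\le w(s')$, induction gives
$|\cT^jI|\le Cw\,Q^j/j!$. Equation~(\ref{gilbert}) therefore has exactly
one solution of polynomial growth as $s\to-\infty$, and
\begin{equation}
\delta=\cS I=\sum_{j\ge0}\cT^jI,\qquad |\cS I|\le\cS_c|I| .
\label{compare}
\end{equation}

Let $D_c=\cS_c1$ be the cold growing mode. Let $\Gamma(s,s_i)$ be the
solution whose source is $G(s-s_i)$ for $s>s_i$ and zero earlier. It is
the response to a velocity kick at $s_i$, and is the function that
Ref.~[7] computes numerically.

\stmt{Theorem 1.} \textit{Let $\mu$ be arbitrary and $\lambda\ge0$. For
$\mathrm{Re}\,p\ge0$ define $g_0=1$ and}
\begin{gather}
g_n(p)=K(p+n)\sum_{j=0}^{n-1}U_{n-j}\,g_j(p),\label{rec}\\
J(p,s)=e^{ps}\sum_{n\ge0}g_n(p)\,z^n .\label{J}
\end{gather}
\textit{(a) The series converges absolutely at all times. It equals
$\cS e^{ps}$ and satisfies $|J|\le|e^{ps}|D_c$.}

\noindent\textit{(b) For any $\gamma>0$,}
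\begin{equation}
\Gamma(s,s_i)=\int_{\gamma-i\infty}^{\gamma+i\infty}
\frac{dp}{2\pi i}\,K(p)\,e^{-ps_i}J(p,s).
\label{Gamma}
\end{equation}
\textit{The solution for a general source is}
\begin{equation}
\delta(s)=I(s)+\int_{-\infty}^s\Gamma(s,s')U(s')I(s')\,ds' .
\label{general}
\end{equation}
\textit{(c) If $\lambda=0$, then $g_n=6K(p+n)b_n$ for $n\ge1$, where
$b_0=0$, $b_1=1$ and}
\begin{equation}
b_{n+1}=[\,2+6K(p+n)\,]\,b_n-b_{n-1}.
\label{three}
\end{equation}

\pf (a) Equations (\ref{K}) and (\ref{U}) show that $\cT$ maps
exponentials to exponentials:
\[
\cT e^{ps}=\sum_{j\ge1}U_jK(p+j)\,e^{(p+j)s}.
\]
Call a finite set $P=\{n_1<\dots<n_m\}$ of positive integers a path, and
put $n_0=0$. Iteration gives
\begin{equation}
\begin{gathered}
\cS e^{ps}=e^{ps}\sum_Pw_P(p),\\
w_P(p)=z^{n_m}\prod_{l=1}^mU_{n_l-n_{l-1}}K(p+n_l),
\end{gathered}
\label{paths}
\end{equation}
where the empty path has weight 1. Since $|p+n\pm ikv|\ge n$, we have
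$|K(p+n)|\le n^{-2}$. Each $|w_P(p)|$ is thus at most the cold weight at
$p=0$. The cold weights are non-negative and sum to $D_c<\infty$, which
justifies the iteration and any rearrangement. Collecting paths by their
last point gives Eqs.~(\ref{rec}) and (\ref{J}).

(b) On the line $p=\gamma+i\xi$, the Cauchy-Schwarz inequality gives
\[
\int|K|\,d\xi\le\av{\int\frac{d\xi}{|p+ikv|\,|p-ikv|}}\le\frac\pi\gamma .
\]
The source of $\Gamma$ is therefore the absolutely convergent integral
$(2\pi i)^{-1}\int K(p)e^{p(s-s_i)}dp$. Applying $\cS$ under the integral,
as Eq.~(\ref{compare}) permits, gives Eq.~(\ref{Gamma}).
Equation~(\ref{general}) is the identity $\cS I=I+\cS\cT I$.

(c) Put $b_n=\sum_{j<n}(n-j)g_j$. With $U_n=6n$, Eq.~(\ref{rec}) reads
$g_n=6K(p+n)b_n$, while $b_{n+1}-2b_n+b_{n-1}=g_n$. \done

For $\lambda=0$ the cold coefficients at $p=0$ are $g_n=6n$ and $b_n=n^3$.
Hence, for every $\mu$, $k$ and $\mathrm{Re}\,p\ge0$,
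\begin{equation}
|g_n(p)|\le6n,\qquad |b_n(p)|\le n^3\qquad(n\ge1).
\label{major}
\end{equation}
This bounds the error of truncating Eq.~(\ref{J}) at any order.

\section{3. THE SUPPRESSION OF SMALL-SCALE STRUCTURE}

In this section $\lambda=0$. The cold solutions [3] are
\[
D_c=1+\tfrac32y,\qquad E=-sD_c-3\sqrt{1+y}.
\]
They satisfy $D_c'E-D_cE'=1$, and $E\to0$ as $s\to0$. Thus
$E=D_c\int_s^0D_c^{-2}ds'>0$, and
\[
\Gamma_c(s,s_i)=D_c(s)E(s_i)-E(s)D_c(s_i).
\]
A cold mode that enters the horizon in the radiation era subsequently
grows as $\ln(y/y_i)$, as though it had been kicked at a time $y_i$ close
to entry [13]. We therefore define the transfer function by
\[
T(k)=\lim_{y\to\infty}\frac{\Gamma(s,s_i)}{\Gamma_c(s,s_i)} ,
\]
and write $L=-s_i$, which is close to $\ln(4/y_i)$ for small $y_i$. Other
initial data are covered by Eq.~(\ref{general}).

\stmt{Theorem 2.} \textit{Let $\av{v^2}<\infty$.}

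\noindent\textit{(a) The limit $A(p)=\lim_{n\to\infty}b_n(p)/n^3$ exists
for $\mathrm{Re}\,p\ge0$, and}
\begin{equation}
T(k)=\frac1{E(s_i)}\int_{\gamma-i\infty}^{\gamma+i\infty}
\frac{dp}{2\pi i}\,K(p)A(p)\,e^{pL}.
\label{T}
\end{equation}
\textit{(b) For all $s\ge s_i$,}
\begin{equation}
\left|\Gamma-\av{\frac{\mathrm{Im}[e^{ikvL}J(ikv,s)]}{kv}}\right|
\le\tfrac32y_iL\,D_c ,
\label{early}
\end{equation}
\textit{where $v=0$ is read as a limit. If there is no cold component,
then}
\begin{equation}
\left|E(s_i)T-\av{\frac{\mathrm{Im}[e^{ikvL}A(ikv)]}{kv}}\right|
\le\tfrac32y_iL .
\label{earlyT}
\end{equation}

\pf (a) Compare Eq.~(\ref{three}) with its cold version, which is solved
by $n^3$. Summation gives
\[
n^3b_{n+1}-(n+1)^3b_n=6\sum_{j=1}^n\big[K(p+j)-j^{-2}\big]j^3b_j .
\]
The bracket is at most $(2|p|j+|p|^2+k^2\av{v^2})/j^4$ in modulus. By
Eq.~(\ref{major}) the right side is $O(n^4)$. Successive values of
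$b_n/n^3$ therefore differ by $O(n^{-2})$, so $b_n/n^3=A+O(1/n)$ and
$g_n=6nA+O(1)$. Summing the series shows that $J/D_c\to A$ as $z\to1$.
Since $|J|\le D_c$, dominated convergence in Eq.~(\ref{Gamma}) gives
Eq.~(\ref{T}).

(b) Extend the source to $\av{\sin[kv(s-s_i)]/kv}$ for all $s$. The kernel
of $\cT$ is real, so by Theorem 1(a) the response to this source is the
average in Eq.~(\ref{early}). The added source is at most $(s_i-s)_+$ in
modulus. By Eq.~(\ref{compare}), the error is at most
\[
\cS_c[(s_i-s)_+]=\Gamma_c-\cS_c[s-s_i].
\]
Matching the cold solutions as $y\to0$ gives
$\cS_c[s-s_i]=(L-3)D_c-E$. For $s\ge s_i$ the error is thus at most
\[
[E(s_i)-L+3]D_c-\tfrac32y_iE\le\tfrac32y_iL\,D_c .
\]
These expressions also show that $\cS_c|s-s_i|/D_c$ stays bounded as
$y\to\infty$. Dividing Eq.~(\ref{early}) by $D_c$ and using dominated
convergence gives Eq.~(\ref{earlyT}). \done

Equation~(\ref{earlyT}) is the average for free streaming, with the whole
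effect of self-gravity contained in the factor $A$.

As a check, let all particles have one speed, and put $\omega=kv$. Then
$G=\sin(\omega t)/\omega$, and Eq.~(\ref{gilbert}) becomes the equation of
a fluid with sound speed $v$, whose solutions are known [5,6]. At
$p=i\omega$, substitution shows that Eq.~(\ref{three}) is solved by
$b_n=A_*\,n(n+i\omega)(n+2i\omega)$. This gives
\begin{equation}
\begin{gathered}
A_*=\frac1{(1+i\omega)(1+2i\omega)},\\
J_*(s)=e^{i\omega s}\Big[1+A_*\Big(\frac{3y}2
+\frac{6i\omega z}{1-z}\Big)\Big].
\end{gathered}
\label{single}
\end{equation}
This function and its conjugate solve $J''+\omega^2J=UJ$. Hence
$\Gamma_*=\mathrm{Im}[J_*(s)\overline{J_*(s_i)}]/\omega$, and
\[
T_*=\frac{\mathrm{Im}[A_*\overline{J_*(s_i)}]}{\omega E(s_i)}
=1-\rho\,\omega^2+O(\omega^4),
\]
which defines a number $\rho$ depending only on $y_i$.

WIMPs are non-relativistic when they decouple, and their subsequent free
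streaming sets the smallest scale of structure [14]. The single-speed
example controls this damping for every distribution.

\stmt{Corollary.} \textit{For every $\mu$ with $\av{v^2}<\infty$ and
every $k$,}
\begin{equation}
1-\rho\,k^2\av{v^2}\le T(k)\le1 ,
\label{wimp}
\end{equation}
\textit{and $\rho$ cannot be replaced by a smaller number. As $y_i\to0$,}
\[
6\rho=(L-3)^2+15-\frac{18}{L-3}+O(y_iL^2).
\]

\pf Equation~(\ref{compare}) gives $|\Gamma|\le\Gamma_c$, and hence the
upper bound. With $t=(s-s_i)_+$, subtracting the two integral equations
gives
\[
\Gamma_c-\Gamma=\cS_c\big[t-G(t)+(\cT_c-\cT)\Gamma\big].
\]
Now use $0\le t-G(t)\le k^2\av{v^2}t^3/6$ and $|\Gamma|\le\Gamma_c$. This
yields $\Gamma_c-\Gamma\le k^2\av{v^2}X$, where
\[
X=\tfrac16\cS_c\Big[t^3+\int_{s_i}^s(s-s')^3U\Gamma_c\,ds'\Big]
\]
does not depend on $\mu$. The same identity shows that
$\Gamma_*=\Gamma_c-\omega^2X+O(\omega^4)$. By Eq.~(\ref{single}),
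$\Gamma_*/\Gamma_c\to T_*$ uniformly for complex $\omega$ near zero, so
$X/\Gamma_c\to\rho$. This proves the lower bound, and $T_*$ shows that
$\rho$ is optimal.

Finally, $A_*=1-3p+7p^2-15p^3+\dots$ with $p=i\omega$. Therefore
\[
E(s_i)\rho=\tfrac16L^3-\tfrac32L^2+7L-15+O(y_iL^3),
\]
while $E(s_i)=L-3+O(y_iL)$. Division gives the expansion. \done

\section{4. NEUTRINO MASSES}

Massive neutrinos stream out of overdense regions and so slow the growth
of the remaining matter [15]. Their distribution may be far from thermal,
particularly for sterile states. Results that do not assume its shape are
therefore useful.

\subsection{4.1 The Sterile Neutrino}

Sterile neutrinos may form all or part of the DM [16]. Consider the
scale-dependent growth factor
\[
D(k,s)=J(0,s)=\cS1 .
\]
It is the response of all matter to a constant seed, such as an initial
contrast in the cold component. An adiabatic cold seed is instead
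proportional to $s-s_i$, and part (d) below relates the two cases.

Suppose that $\mu$ has infinite support and finite moments up to
$\av{v^{4N}}$. The $N$-point Gauss rule $\mu_G$ in the variable $x=v^2$ is
the $N$-speed distribution that reproduces $\av{x^j}$ for $j\le2N-1$. The
Gauss-Radau rule $\mu_R$ has $N$ speeds and a cold component, and
reproduces $\av{x^j}$ for $j\le2N$. Both are probability distributions,
and their extremal properties are classical [17]. Moment bounds were
recently applied to the free-streaming distance [18]. Here they apply to
the self-gravitating solution itself.

\stmt{Theorem 3.} \textit{The following hold at all wavenumbers and
times.}

\noindent\textit{(a) $D/D_c=\int_0^\infty e^{-k^2u}d\nu_s(u)$ for a
probability measure $\nu_s$. In particular, $D$ is positive and
non-increasing in $k$.}

\noindent\textit{(b) $D[\mu_G]\le D[\mu]\le D[\mu_R]$. These are the
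exact extremes given the moments that each rule reproduces.}

\noindent\textit{(c) If $\lambda=0$, then}
\begin{equation}
\frac1{1+k^2\av{v^2}}\le\frac{D-1}{3y/2}\le\av{\frac1{1+k^2v^2}},
\label{bounds}
\end{equation}
\textit{with equality on both sides for a single speed.}

\noindent\textit{(d) If $\lambda=0$, then
$\cS[s-s_i]=(s-s_i-\theta)D$, where $0\le\theta(k,s)\le49/10$.}

\pf By Eq.~(\ref{paths}), $D$ is a sum of products of the numbers $K(n)$
with non-negative coefficients.

(a) Each $K(n)=\av{\int_0^\infty e^{-n^2u-k^2v^2u}du}$ is a positive
mixture of Gaussians in $k$. Products and sums of such mixtures are again
such mixtures. Setting $k=0$ shows that the total mass is $D_c$.

(b) Let $h(x)=1/(n^2+k^2x)$, whose derivatives alternate in sign. Let $q$
be the polynomial of degree at most $2N-1$ that matches $h$ and $h'$ at
the Gauss nodes $x_j$. For $x\ge0$ the remainder formula gives, for some
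$\xi\ge0$,
\[
h(x)-q(x)=\frac{h^{(2N)}(\xi)}{(2N)!}\prod_j(x-x_j)^2\ge0 .
\]
Hence $\av{h}_\mu\ge\av{q}_\mu=\av{q}_{\mu_G}=\av{h}_{\mu_G}$. For the
Radau rule the remainder is
$h^{(2N+1)}(\xi)\,x\prod_j(x-x_j)^2/(2N+1)!\le0$, and the inequality is
reversed. The same two distributions thus bound every $K(n)$ at once, and
so they bound $D$. They attain the bounds because they have the prescribed
moments.

(c) For a single speed and $p=0$, Eq.~(\ref{three}) is solved by
$b_n=n(n^2+\omega^2)/(1+\omega^2)$. Then $g_n=6n/(1+\omega^2)$, and
\[
D_v=1+\frac{3y/2}{1+k^2v^2}.
\]
Jensen's inequality gives $K(n)\ge1/(n^2+k^2\av{v^2})$, which proves the
lower bound.

For the upper bound, note that $\av{h_1}\av{h_2}\le\av{h_1h_2}$ for
non-increasing functions of $v$. This follows by averaging
$[h_1(v)-h_1(v')][h_2(v)-h_2(v')]\ge0$ over independent $v$ and $v'$.
Repeated use gives
\[
\prod_lK(n_l)\le\Big\langle\prod_l\frac1{n_l^2+k^2v^2}\Big\rangle .
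\]
Summing over paths yields $D\le\av{D_v}$.

(d) Regard $w_P(0)/D$ as a probability distribution on paths, and let
$\pi_j$ be the probability that $j\in P$. Delete $j$ from a path in which
its neighbours are $j_-<j<j_+$, where $j_-$ may be $0$. The ratio of the
old weight to the new one is
\[
6K(j)\frac{(j-j_-)(j_+-j)}{j_+-j_-}\le\frac6j .
\]
If $j$ is the last point, the ratio is $6K(j)(j-j_-)z^{j-j_-}\le6/j$.
Deletion is injective, so $\pi_j\le(6/j)(1-\pi_j)$, that is,
$\pi_j\le6/(j+6)$.

Now differentiate Eq.~(\ref{paths}) at $p=0^+$. For real $p\ge0$ we have
$0\le-K'(j+p)/K(j+p)\le2/j$. This gives $\cS[s]=(s-\theta)D$, with
\[
0\le\theta=-\sum_j\pi_j\frac{K'(j)}{K(j)}
\le\sum_{j\ge1}\frac{12}{j(j+6)}=\frac{49}{10}.
\]
The same convergent sum dominates the difference quotients, which
justifies differentiating term by term. \done

Part (b) gives guaranteed two-sided error bars on $D$ when a continuous
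distribution is replaced by a few speeds. Part (c) turns a measured
suppression into a constraint on the particles. If the middle term of
Eq.~(\ref{bounds}) equals $r$, then $k^2\av{v^2}\ge1/r-1$. Moreover, the
fraction of the mass with $v\ge1/k$ is at most $2(1-r)$, however the
particles were produced.

\subsection{4.2 The Active Neutrino}

Active neutrinos are still relativistic at equality, so
Eq.~(\ref{gilbert}) describes them only from a later time $s_i$.
Theorem 1(b) nevertheless applies, because $\Gamma(s,s_i)$ depends on the
background only between $s_i$ and $s$. The earlier history that appears in
$J$ is then only a device for computing it.

Individual species follow from the same coefficients. When the total
contrast is $J(p,s)$, the contrast that gravity induces in particles of
speed $v$ is
\begin{equation}
e^{ps}\sum_{n\ge1}\frac{z^n}{(p+n)^2+k^2v^2}\sum_{j<n}U_{n-j}\,g_j(p).
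\label{species}
\end{equation}
To see this, apply $\cT$ to $J$ with the kernel $\sin(kvt)/kv$ in place of
$G$. Averaging over a Fermi-Dirac distribution, and superposing as in
Eqs.~(\ref{Gamma}) and (\ref{general}), gives the induced neutrino
contrast for any set of masses. Unlike the exact solution of Ref.~[9],
this includes both vacuum energy and the gravity of the neutrinos
themselves.

\subsection{4.3 The Velocity Distribution}

We now turn to the inverse problem. Fix times $s_i<s_f$, and take the
source used for adiabatic perturbations in Ref.~[7],
\begin{equation}
I(s)=[\alpha+\beta(s-s_i)]\,F\big(k(s-s_i)\big),\quad s\ge s_i .
\label{source}
\end{equation}
Here $\alpha$ and $\beta$ are the initial contrast and its rate of change.
Logarithmic growth before $s_i$ corresponds to $\alpha=\ln(k/k_*)$, with
$k_*$ and $\beta$ constant. The background and the initial data are
regarded as known.

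\stmt{Theorem 4.} \textit{Let $\lambda\ge0$.}

\noindent\textit{(a) For a single $k>0$, the values of $D(k,s)$ on any
interval of time determine $\mu$.}

\noindent\textit{(b) Let $\alpha,\beta\ge0$ be constants, not both zero.
Among distributions whose moments are all finite, the function
$\delta(k,s_f)$, $k>0$, determines $\mu$.}

\noindent\textit{(c) Among distributions with
$\av{e^{\varepsilon v}}<\infty$ for some $\varepsilon>0$, the values of
$\delta(k,s_f)^2$ on any open interval of $k$ determine $\mu$. This holds
for the data in (b), and also for $\alpha=\ln(k/k_*)$ with constant
$\beta$.}

\pf It suffices to determine $F$, since $F$ is the characteristic function
of the isotropic velocity distribution.

(a) By analyticity in $z$, the data determine every $g_n(0)$. These are
positive, and Eq.~(\ref{rec}) gives
\[
K(n)=g_n(0)\Big/\sum_{j<n}U_{n-j}\,g_j(0).
\]
With $u=e^{-t}$, the numbers $K(n)=\int_0^1G(-\ln u)u^{n-1}du$ are the
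moments of an integrable function on $[0,1]$. They determine $G$ by the
Weierstrass approximation theorem.

(b) Suppose that $\mu_1$ and $\mu_2$ give the same data. Put
$\Phi=F_1-F_2$ and $\tau=s_f-s_i$, and normalize $\alpha+\beta\tau=1$.
Subtracting the two equations gives
\[
\delta_1-\delta_2=\cS_1\big[I_1-I_2+(\cT_1-\cT_2)\delta_2\big].
\]
Evaluating this at $s_f$ with Eq.~(\ref{general}) yields
\begin{equation}
\Phi(k\tau)+\int_0^\tau W_k(t)\,\Phi(kt)\,dt=0 ,
\label{volterra}
\end{equation}
where
\begin{align*}
W_k(t)={}&t\,(U\delta_2)(s_f-t)\\
&+(\alpha+\beta t)\,\Gamma_1(s_f,s_i+t)\,U(s_i+t)\\
&+t\int_{s_i+t}^{s_f}\!\Gamma_1(s_f,s)\,U(s)\,(U\delta_2)(s-t)\,ds .
\end{align*}
By Eq.~(\ref{compare}), $|W_k|\le W_c$, where the cold kernel $W_c$ is
continuous and non-negative. Also $W_k\to W_c$ uniformly as $k\to0$.

Suppose that the even moments first differ at order $2n$. Then
$\Phi(x)=\kappa x^{2n}+o(x^{2n})$ with $\kappa\ne0$. Dividing
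Eq.~(\ref{volterra}) by $k^{2n}$ and letting $k\to0$ gives
\[
\kappa\Big[\tau^{2n}+\int_0^\tau W_c(t)\,t^{2n}dt\Big]=0 ,
\]
which is impossible. All even moments therefore agree, and
$M_N=\sup_{x>0}|\Phi(x)|/x^N$ is finite for every $N$.
Equation~(\ref{volterra}) now implies
\[
M_N\le\frac{\tau\max W_c}{N+1}\,M_N .
\]
For large $N$ this forces $M_N=0$, and so $\Phi=0$.

(c) Write $\delta(k,s_f)=\alpha\delta^a(k)+\beta\delta^b(k)$. The function
$F$ is bounded and analytic in a strip around the real axis. The series
(\ref{compare}) converges uniformly there, so $\delta^a$ and $\delta^b$
are analytic for all real $k$, including $k=0$. Equality of the squares on
an interval then implies $\delta_1=\delta_2$ or $\delta_1=-\delta_2$ on
all of $k>0$. The second case is excluded because
$\delta_1/\delta_2\to1$ as $k\to0$. For constant data, part (b) completes
the proof.

For logarithmic data we obtain
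\[
\ln(k/k_*)\,(\delta^a_1-\delta^a_2)+\beta\,(\delta^b_1-\delta^b_2)=0 .
\]
The logarithm is not meromorphic at $k=0$, so $\delta^a_1=\delta^a_2$.
Part (b) with $\alpha=1$ and $\beta=0$ now applies. \done

Part (b) covers log-normal distributions, which are not determined by
their moments alone. Part (c) needs only the power spectrum, and only on
scales well inside the horizon. Within the present theory, the
non-uniqueness discussed in Ref.~[12] can therefore only be approximate
for distributions with exponential tails. The theorem makes no claim of
stability against noise, and it determines speeds, not masses and momenta
separately.

\section{5. Conclusion}

This paper has replaced a qualitative account of WIMPs and massive
neutrinos with an exact description of their linear gravitational
signature. The key observation is that the scale factor is a power series
with non-negative coefficients in the exponential of superconformal time.
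Gilbert's equation then becomes an algebraic recurrence.

For dark matter, the recurrence gives the Green's function and the
transfer function for any velocity distribution. It also gives the optimal
bound on damping at fixed velocity dispersion.

For neutrinos, the positivity of the recurrence yields bounds on the growth
factor that no production mechanism can evade. Conversely, under the
hypotheses of Theorem 4, the growth of structure fixes the speed
distribution uniquely.

The results do not cover the early relativistic motion of light particles,
perturbations of the radiation, baryonic pressure or non-linear collapse.
These effects must be included before a precision comparison with data,
and the uniqueness question for the full relativistic problem is not
settled here.

\end{document}
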